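\documentclass{amsart}
\usepackage{amssymb,mathrsfs,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\metric}{\langle \, , \, \rangle}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\Kw}{K_{\mathrm w}}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\Ksw}{K^{\mathrm s}_{\mathrm w}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\TT}{\mathscr{T}}
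\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Ahlfors-Khas'minskii duality for arbitrary subequations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any subequation on a non-compact manifold. We prove that its dual has the Ahlfors property if and only if $F$ admits Khas'minskii potentials that are locally maxima of finitely many smooth, strict subsolutions. Unlike the duality theorem of Mari and Pessoa, this requires no comparison principle, boundary convexity or local model. For merely semicontinuous potentials, we extend their duality to quasilinear operators of arbitrary growth on every manifold, and we show that it fails in the generality that had been expected. As applications, the classical Omori-Yau principles are equivalent to their viscosity versions and to the existence of suitable smooth exhaustions, and the Hessian principle is equivalent to martingale completeness.
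\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equivalence between a maximum principle at infinity and the existence of exhaustions solving a dual differential inequality. We show that, for the right class of exhaustions, the equivalence needs no structural assumption. We begin with the terminology, which is that of Harvey-Lawson \cite{HL} and Mari-Pessoa \cite{MP}.

Let $X$ be a connected, non-compact, possibly incomplete Riemannian manifold of dimension $m$. Write $(x,r,p,A)$ for the points of the $2$-jet bundle $J^2(X)$, so that $J^2_xu=(x,u(x),\di u(x),\nabla^2u(x))$. A \emph{subequation} is a closed set $F\subset J^2(X)$ that is stable under increasing $A$ and decreasing $r$, and satisfies a topological condition that our arguments do not use. We denote by $F(\Omega)$ the set of upper semicontinuous (USC) viscosity subsolutions on $\Omega$, and we put
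$$
\widetilde F\doteq\{J\ :\ -J\notin\inte F\},\qquad F^0\doteq F\cap\{r\le0\},\qquad H\doteq\widetilde{F^0}=\widetilde F\cup\{r\le0\}.
$$
Two families of examples will be relevant. In both, $f\in C(\R)$ is non-decreasing.
\begin{itemize}
\item[$(\TT)$] The partial traces $F=\{\lambda_1(A)+\dots+\lambda_j(A)\ge f(r)\}$, possibly intersected with $\{|p|\le1\}$. Here $\lambda_1\le\dots\le\lambda_m$ are the eigenvalues.
\item[$(\QQ)$] The subequation for $\mathrm{div}(a(|\nabla u|)\nabla u)\ge f(u)$, called $(\mathscr E7)$ in \cite{MP}:
$$
F=\overline{\{p\ne0,\ \tr(T(p)A)>f(r)\}},\qquad T(p)\doteq\Lambda_1(|p|)\Pi_p+\Lambda_2(|p|)\Pi_{p^\perp},
$$
where $a\in C^1(\R^+)$, $\Lambda_1\doteq a+ta'\ge0$, $\Lambda_2\doteq a>0$, and $\Pi$ denotes orthogonal projection. The choice $a(t)=t^{k-2}$, $k\ge1$, gives the $k$-Laplacian $\Delta_k$.
\end{itemize}

\begin{definition}
$\widetilde F$ has the \emph{Ahlfors property} $(A)$ if $\sup_{\partial U}u^+=\sup_{\overline U}u$ whenever $U\subset X$ is open, $\partial U\neq\emptyset$, and $u\in H(\overline U)$ is bounded above and positive at some point.
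\end{definition}

A \emph{pair} $(K,h)$ is a non-empty smooth open set $K\Subset X$ together with a negative function $h\in C(X\setminus K)$ such that $h(x)\to-\infty$ as $x$ diverges.

\begin{definition}
$F$ has the \emph{Khas'minskii property} $(K)$ if every pair $(K,h)$ admits a \emph{potential}, that is,
$$
w\in F(X\setminus K),\qquad h\le w\le0,\qquad w(x)\to-\infty\ \text{ as $x$ diverges}.
$$
It has the \emph{weak Khas'minskii property} $(\Kw)$ if, for some smooth open $K\Subset X$ and some $C\in(0,+\infty]$, given $x_0\notin\overline K$ and $\eps>0$ one can find
\begin{equation}\label{weakpot}
w\in F(X\setminus K),\qquad w\le0,\qquad w(x_0)\ge-\eps,\qquad\limsup_{x\to\infty}w(x)\le-C.
\end{equation}
\end{definition}

As in \cite{MP}, \emph{AK-duality} means $(A)\Leftrightarrow(K)\Leftrightarrow(\Kw)$. The use of potentials as a sufficient condition goes back to Khas'minskii \cite{Kh}. The converse has been established in the following cases.
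\begin{itemize}
\item[-] For $\Delta u\ge0$, exhaustions were constructed by Kuramochi and Nakai \cite{Ku,Na}.
\item[-] Weak solutions of inequalities modelled on $\Delta_k$, $k>1$, were treated by Valtorta \cite{Va} and Mari-Valtorta \cite{MV}.
\item[-] The most general result we know of is due to Mari-Pessoa \cite[Thm.~4.3]{MP}; see also the survey \cite{MP2}. It gives AK-duality when $F$ is locally jet-equivalent, via locally Lipschitz maps, to a universal Riemannian subequation $\mathbb F$, and
\begin{itemize}
\item[$(\HH1)$] $(x,r,0,0)\in\inte F$ for all $x\in X$ and $r<0$;
\item[$(\HH2)$] some Euclidean ball is $\mathbb F$-convex at height $0$;
\item[$(\HH3)$] on compact sets, bounded subsolutions are uniform limits of strict ones.
\end{itemize}
Variants \cite[Thms.~4.4 and 4.10]{MP} replace $(\HH1)$ by a strong maximum principle, or add a gradient constraint.
\end{itemize}
We dispense with all of these hypotheses by working with the following class.

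\begin{definition}
A function is \emph{piecewise strict} for $F$ at $x$ if, near $x$, it is the maximum of finitely many $C^\infty$ functions whose $2$-jets lie in $\inte F$. We write $w\in F^\pw(S)$ if this holds at every $x\in S$. Properties $(\Ks)$ and $(\Ksw)$ are $(K)$ and $(\Kw)$ with the further requirement $w\in F^\pw(X\setminus K)$.
\end{definition}

Piecewise strict functions are $F$-subharmonic, locally Lipschitz and locally semiconvex. Since the weak properties say nothing about $F$ inside $K$, we couple them with the condition
\begin{itemize}
\item[$(M)$] every $u\in H(X)$ that attains a positive global maximum is constant.
\end{itemize}
It is necessary for $(A)$, and automatic under $(\HH1)$. Our main result is the following.

\begin{theorem}\label{teo_main}
For every subequation $F\subset J^2(X)$,
$$
(A)\quad\Longleftrightarrow\quad(\Ks)\quad\Longleftrightarrow\quad(\Ksw)+(M).
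$$
In particular, $(A)\Rightarrow(K)\Rightarrow(\Kw)$ always holds. If $F^0$ satisfies the bounded comparison, then also $(A)\Leftrightarrow(K)\Leftrightarrow(\Kw)+(M)$.
\end{theorem}

The last sentence contains the AK-duality in the three theorems of \cite{MP} just quoted, whose hypotheses are shown there to imply $(M)$ and the bounded comparison for $F^0$. In many cases the corners of the potentials can be removed.

\begin{theorem}\label{teo_smooth}
Suppose that $(A)$ holds, together with one of the following conditions:
\begin{itemize}
\item[$(S1)$] for all $x$ and $r<0$, the set $\{(p,A):(x,r,p,A)\in\inte F\}$ is convex;
\item[$(S2)$] for every jet $(x,r,p,A)$ with $r<0$ and every $0\ne e\in T_x^*X$, there is $t>0$ such that $(x,r,p,A+t\,e\otimes e)\in\inte F$.
\end{itemize}
Then every pair admits a $C^\infty$ potential whose jets lie in $\inte F$.
\end{theorem}

Condition $(S1)$ covers $(\TT)$. When $f(0)\le0$, condition $(S2)$ covers the mean curvature operator and $\Delta_k$ for all $k>1$.

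Like those in \cite{Va,MV,MP}, our potentials are built by stacking functions that come from obstacle problems. The difference is that we never solve these problems. We run Ishii's version of Perron's method \cite{Is} inside the piecewise strict class, and use only that the envelope is a supersolution. Property $(A)$ forces the envelope to equal the obstacle, and compactness then selects a single competitor close to it. Perron's method in a restricted class, combined with a Dini-type argument, was used in stochastic control by Bayraktar-S\^irbu \cite{BS}.

\subsection*{Quasilinear operators}
By Theorem \ref{teo_main}, the only part of AK-duality that can fail is the passage from USC potentials to $(A)$. Assume
\begin{equation}\tag{$f1$}
f(0)=0,\qquad f(r)<0\ \text{ for } r<0.
\end{equation}
For $(\QQ)$, AK-duality is proved in \cite[Thm.~1.9]{MP} when $\Lambda_1,\Lambda_2$ are bounded on $\R^+$, which excludes $\Delta_k$ for $k\neq2$. In the discussion before their Question 1.32, the authors expect it to hold for everything locally jet-equivalent to $(\QQ)$. We first remove the restriction at infinity.

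\begin{theorem}\label{teo_quasi}
Assume $(f1)$, and let $\Lambda_1,\Lambda_2$ be bounded on $(0,1)$. Then AK-duality holds on every $X$
\begin{itemize}
\item[$i)$] for the subequation $(\QQ)$;
\item[$ii)$] for every $F$ locally jet-equivalent to $(\QQ)$ via locally Lipschitz maps, provided that $\Lambda_j\in C^1(\R^+)$ and $t|\Lambda_j'(t)|\le C\Lambda_j(t)$ for $j=1,2$.
\end{itemize}
\end{theorem}

Case $i)$ includes $a(t)=e^{t^2}$, and case $ii)$ includes the mean curvature operator and $\Delta_k$, $k\ge2$. Neither of the conditions on $\Lambda_j$ can be omitted, so the expectation above is false.

\begin{theorem}\label{teo_counter}
Let $m\ge2$ and $f(r)=r$. In each of the following cases $(K)$ holds and $(A)$ fails:
\begin{itemize}
\item[$i)$] for the $k$-Laplacian with any $1\le k<2$, on a suitable manifold $X^m$;
\item[$ii)$] for a suitable $F$ on the unit ball of $\R^m$ that is smoothly jet-equivalent to $(\QQ)$, with $a$ smooth and $a\equiv1$ near $0$.
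\end{itemize}
\end{theorem}

Thus AK-duality for $\Delta_ku\ge u$ holds on all manifolds exactly when $k\ge2$. The subequation in $ii)$ satisfies $(\HH1)$ and $(\HH2)$, so $(\HH3)$ cannot simply be deleted from \cite[Thm.~4.3]{MP}. An unconditional duality must therefore restrict the class of potentials, as Theorem \ref{teo_main} does.

\begin{remark}
Case $i)$ is caused by the closure in the definition of $(\QQ)$, which for $k<2$ makes every constant a subsolution. It does not conflict with \cite{MV}, where weak solutions are used. For $k=1$ our example is $\R^m$, so this exponent should be left out of \cite[Rem.~1.10]{MP}.
\end{remark}

\subsection*{The Omori-Yau principles and martingale completeness}
Let $\GG(p,A)$ be one of the functions
\begin{equation}\label{defG}
\max\big\{|p|,\ \lambda_{m-j+1}(A)+\dots+\lambda_m(A)\big\}\quad(1\le j\le m),\qquad\text{or}\qquad\lambda_m(A),
\end{equation}
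and write $\GG[u]\doteq\GG(\di u,\nabla^2u)$. We say that the \emph{$\GG$-principle} holds for a function $u\in C^2(X)$, bounded above, if there are points $x_n$ with
$$
u(x_n)>\sup_Xu-\frac1n,\qquad\GG[u](x_n)\le\frac1n.
$$
For $j=1$ and $j=m$ these are the strong Hessian principle of Omori \cite{Om} and the strong Laplacian principle of Yau \cite{Ya}. For $\GG=\lambda_m$ it is the weak Hessian principle of Pigola-Rigoli-Setti \cite{PRS}. Viscosity versions were introduced in \cite{MP}, whose Questions 1.28 and 1.29 ask whether they agree with the classical ones. They do.

\begin{theorem}\label{teo_OY}
For $\GG$ as in \eqref{defG}, the following are equivalent:
\begin{itemize}
\item[(1)] the $\GG$-principle holds for every $u\in C^\infty(X)$ bounded above;
\item[(2)] the $\GG$-principle holds for every $u\in C^2(X)$ bounded above;
\item[(3)] $\{\GG\ge1\}$ has the Ahlfors property (the viscosity principle);
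\item[(4)] there is a positive, proper $\gamma\in C^\infty(X)$ with $\GG[\gamma]\le1$.
\end{itemize}
\end{theorem}

For $j=1$ and $j=m$, condition (4) is a normalized form (see \cite{BF}) of the sufficient criterion in \cite[Thm.~1.9]{PRS}. That criterion is therefore necessary. In particular, Yau's classical principle forces $X$ to be complete. We also answer \cite[Question 1.27]{MP} and \cite[Question 37]{PRS2}.

\begin{corollary}\label{cor_mart}
The classical weak Hessian principle, the classical strong Hessian principle and martingale completeness are equivalent. Each of them implies geodesic completeness.
\end{corollary}

\subsection*{Open problems}
We do not have a structural description of all $F$ for which $(K)$ implies $(\Ks)$. We also leave open whether Theorem \ref{teo_OY} holds for $1<j<m$ when the term $|p|$ is removed from \eqref{defG}.

\section{Preliminaries}

\subsection{Subequations and the Ahlfors property}
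The monotonicity conditions on $F$ are
$$
(P)\quad F+(0,0,B)\subset F\ \text{ for }B\ge0,\qquad\qquad(N)\quad F+(-c,0,0)\subset F\ \text{ for }c\ge0.
$$
They are inherited by $\inte F$, $\widetilde F$ and $H$. A \emph{test} for $u$ at $x$ is a $C^2$ function $\phi$ with $\phi\ge u$ near $x$ and $\phi(x)=u(x)$. For $S$ open or closed, $u\in F(S)$ means that $u:S\to[-\infty,+\infty)$ is USC and that $J^2_x\phi\in F$ for all tests at interior points of $S$. Thus $u\in H(S)$ requires $J^2_x\phi\in\widetilde F$ only where $u(x)>0$. Under $(\HH1)$, a function in $H(X)$ has no positive local maximum, as one sees by testing with a constant.

The \emph{bounded comparison} for $F^0$ is the following statement: if $D$ is compact, $w\in F^0(D)$ and $u\in H(D)$ are bounded, and $u+w\le0$ on $\partial D$, then $u+w\le0$ on $D$.

The next lemma is a variant of \cite[Prop.~4.2]{MP}.

\begin{lemma}\label{lem_A}
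If $(A)$ holds, then $u^+$ is constant for every $u\in H(X)$ bounded above; in particular $(M)$ holds. If $(A)$ fails, there is a bounded $u\in H(X)$ with $u\ge0$, $u\not\equiv0$, that vanishes on a non-empty open set.
\end{lemma}

\begin{proof}
For the first claim, apply $(A)$ with $U=X\setminus\{x\}$ for each $x$. For the second, let $v\in H(\overline U)$ violate $(A)$ and fix $c$ with $\sup_{\partial U}v^+<c<\sup_{\overline U}v$. The set $\{v\ge c\}$ is closed in $X$ and contained in $U$. Let $u=v-c$ on it and $u=0$ elsewhere. Then $u$ is USC, vanishes near $\partial U$, and belongs to $H(X)$ by $(N)$.
\end{proof}

\subsection{Jet-equivalence}
A subequation $F$ is locally jet-equivalent to $(\QQ)$ via locally Lipschitz maps if, in a smooth orthonormal frame around each point, $F=\overline{\{p\ne0,\ \FF>f(r)\}}$ with
\begin{equation}\label{jeteq}
\FF(x,p,A)=\tr\Big(T\big(\mathsf g(x)p\big)\big[\mathsf h(x)A\,\mathsf h(x)^t+\mathsf L_x(p)\big]\Big).
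\end{equation}
Here $\mathsf g,\mathsf h$ are invertible matrices, $\mathsf L_x$ is a linear map into symmetric matrices, and all three are Lipschitz in $x$. The operator $\FF$ is odd in $(p,A)$ and continuous for $p\ne0$. Hence
\begin{equation}\label{signs}
\FF\ge f(r)\ \text{ on }F\cap\{p\ne0\},\qquad\FF\ge-f(-r)\ \text{ on }\widetilde F\cap\{p\ne0\}.
\end{equation}

\subsection{The theorem on sums}
We use \cite[Thm.~3.2]{CIL} in normal coordinates; compare \cite{AFS}. Let $u,w$ be USC, let $\Phi$ be $C^2$, and suppose that $u(x')+w(y')-\Phi(x',y')$ has a finite local maximum at $(x,y)$. Then for every $\eta>0$ there are $A,B$ such that $(x,u(x),\di_x\Phi,A)$ and $(y,w(y),\di_y\Phi,B)$ are limits of jets of tests for $u$ and $w$, respectively, and
$$
A(V,V)+B(V',V')\le\nabla^2\Phi\big((V,V'),(V,V')\big)+\eta(|V|^2+|V'|^2).
$$

Let $\varrho$ be the distance and take $\Phi=\omega(\varrho)$. Suppose that $x,y$ lie in a fixed compact set, that $d\doteq\varrho(x,y)>0$ is small, and that $t\doteq\omega'(d)>0$. Identify $T_yX$ with $T_xX$ by parallel transport along the minimizing geodesic from $y$ to $x$, whose unit tangent we call $\nu$. Then $\di_x\Phi=t\nu$ and $\di_y\Phi=-t\nu$. The Hessian of $\varrho$ on $(V,V')$ is at most the index form of the affine interpolation between the normal components $V_\perp$ and $V'_\perp$. Thus, if $-\kappa\le0$ bounds the sectional curvature from below near the compact set,
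\begin{equation}\label{sums}
\begin{aligned}
A(V,V)+B(V',V')\le{}&\omega''(d)\langle V-V',\nu\rangle^2+\frac td|V_\perp-V'_\perp|^2\\
&+\kappa td\big(|V_\perp|^2+|V'_\perp|^2\big)+\eta\big(|V|^2+|V'|^2\big).
\end{aligned}
\end{equation}

\section{The obstacle problem in the piecewise strict class}

Let $F$ be a subequation on a manifold $Y$, let $g\in C(Y)$, and let $K\subset Y$ be any open set, possibly empty. Define $\PP(g,K)$ as the set of all $v\in C(Y)$ such that
$$
g-1\le v<g,\qquad\Omega_v\doteq\{v>g-1\}\Subset Y,\qquad v\in F^\pw(\Omega_v\setminus K).
$$
No differential inequality is imposed on $K$ or on $\{v=g-1\}$. This is the reason why we need no barriers. The class contains $g-1$. It is closed under finite maxima, because near a point where $v_1>v_2$ we have $\max\{v_1,v_2\}=v_1$.

\begin{proposition}\label{prop_perron}
The function $W\doteq\sup\{v:v\in\PP(g,K)\}$ has the following properties.
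\begin{itemize}
\item[$1)$] $W$ is lower semicontinuous, $g-1\le W\le g$, and $W=g$ on $K$.
\item[$2)$] If $\psi$ is continuous and $\psi<W$ on a compact set $D$, then $\psi<v$ on $D$ for some $v\in\PP(g,K)$.
\item[$3)$] If $W(x_0)<g(x_0)$ and $\phi$ is a test for $-W$ at $x_0$, then $J^2_{x_0}\phi\in\widetilde F$.
\end{itemize}
\end{proposition}

\begin{proof}
A supremum of continuous functions is lower semicontinuous. Moreover, $g-1+\chi\in\PP(g,K)$ for all $\chi\in C_c(K)$ with $0\le\chi<1$. This gives $1)$. For $2)$, cover $D$ by finitely many of the open sets $\{v>\psi\}$ and take the maximum of the corresponding functions.

Suppose that $3)$ fails, that is, $J^2_{x_0}(-\phi)\in\inte F$. In coordinates centered at $x_0$, let $\psi$ be the second order Taylor polynomial of $-\phi$ minus $\eps|x|^2$. If first $\eps>0$ and then a ball $B$ around $x_0$ are small enough,
$$
\psi(x_0)=W(x_0),\qquad\psi<W\ \text{ on }\partial B,\qquad\psi<g\ \text{ and }\ J^2\psi\in\inte F\ \text{ on }\overline B.
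$$
By compactness and lower semicontinuity, the last three properties also hold for $\psi+\delta$ with $\delta>0$ small. By $2)$, there is $v\in\PP(g,K)$ with $v>\psi+\delta$ on $\partial B$. The function equal to $\max\{v,\psi+\delta\}$ on $B$ and to $v$ elsewhere coincides with $v$ near $\partial B$, and so belongs to $\PP(g,K)$. It exceeds $W$ at $x_0$, a contradiction.
\end{proof}

Note that $3)$ holds at points of $\partial K$ as well.

\section{Ahlfors and Khas'minskii properties}

The proof of Theorem \ref{teo_main} rests on two lemmas, one for each direction.

\begin{lemma}\label{lem_stack}
Let $K\Subset X$ be open, possibly empty, and suppose that the envelope of $\PP(0,K)$ vanishes identically. Let $h\in C(X\setminus K)$ be negative and tend to $-\infty$ at infinity. Then there is a negative $w\in C(X)\cap F^\pw(X\setminus K)$ that tends to $-\infty$ at infinity and satisfies $w\ge h$ on $X\setminus K$.
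\end{lemma}

\begin{proof}
Fix $0<\delta\le\min\{\frac12,-\max h\}$. Using $2)$ of Proposition \ref{prop_perron}, choose inductively an exhaustion of $X$ by compact sets $D_0\subset D_1\subset\cdots$ and functions $v_i\in\PP(0,K)$ such that
$$
\{h\ge-i-1\}\subset D_i,\qquad v_i>-\delta\ \text{ on }D_i,\qquad\overline{\Omega_{v_i}}\subset D_{i+1}.
$$
Set $w_i\doteq v_i-i/2$ and $w(x)\doteq\sup\{w_i(x):x\in\Omega_{v_i}\}$.

Fix $x$, and let $n$ be the least index with $x\in D_n$. Near $x$ we have $w_n>-\delta-n/2$. Indices $i>n$ do not contribute there, since $w_i<-(n+1)/2$. Indices $i\le n-2$ do not contribute either, since $\overline{\Omega_{v_i}}\subset D_{n-1}$. If $n\ge1$ and $x\notin\Omega_{v_{n-1}}$, then $w_{n-1}(x)=-(n+1)/2<w_n(x)$. Therefore, near $x$,
$$
w=\max\{w_{n-1},w_n\}\quad\text{if $n\ge1$ and }x\in\Omega_{v_{n-1}},\qquad w=w_n\quad\text{otherwise}.
$$
So $w$ is continuous and negative, and $w\in F^\pw(X\setminus K)$ by $(N)$. Furthermore,
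$$
-\delta-\frac n2<w(x)<-\frac{n-1}2.
$$
The upper bound shows that $w\to-\infty$. The lower bound gives $w\ge h$, because $h(x)\le-\delta$ if $n=0$ and $h(x)<-n$ if $n\ge1$.
\end{proof}

\begin{lemma}\label{lem_touch}
Let $u\ge0$ be USC on $X$ with $u^*\doteq\sup_Xu\in(0,+\infty)$, and let $K\Subset X$ be open with $u<u^*$ on $\overline K$. Suppose that potentials as in \eqref{weakpot} exist for this $K$, some $C>0$ and all $x_0,\eps$. Then, for every small $\theta>0$, there are one such potential $w$ and a compact set $D\subset X\setminus K$ with
\begin{equation}\label{touch}
\max_D(u+w)>u^*-\theta\ge\max_{\partial D}(u+w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta<\min\{C,u^*\}$ be so small that $u\le u^*-\theta$ on $\overline K$. Pick $x_0$ with $u(x_0)>u^*-\theta/2$, and then $w$ with $w(x_0)\ge-\theta/2$. Choose an open set $\Omega\Subset X$ containing $\overline K\cup\{x_0\}$ such that $w\le-\theta$ outside $\Omega$. Take $D=\overline\Omega\setminus K$.
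\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
$(A)\Rightarrow(\Ks)$. Given a pair $(K,h)$, let $W$ be the envelope of $\PP(0,K)$. By Proposition \ref{prop_perron}, $-W\in H(X)$ is bounded, non-negative and zero on $K$. Lemma \ref{lem_A} gives $W\equiv0$, and Lemma \ref{lem_stack} provides the potential.

\smallskip
\noindent$(A)\Rightarrow(\Ksw)+(M)$. Potentials for pairs with $h(x_0)\ge-\eps$ satisfy \eqref{weakpot} with $C=+\infty$. Property $(M)$ follows from Lemma \ref{lem_A}.

\smallskip
\noindent\emph{The converse implications.} Suppose that $(A)$ fails, and take $u$ from Lemma \ref{lem_A}. Under $(K)$ or $(\Ks)$, let $K$ be a small ball on whose closure $u=0$. Under $(\Kw)+(M)$ or $(\Ksw)+(M)$, let $K$ be the set in the definition; by $(M)$, $u$ does not attain its supremum. In each case Lemma \ref{lem_touch} applies and gives \eqref{touch} with $\theta<u^*$.

Assume first that $w$ is piecewise strict. The function $u+w$ has a positive maximum on $D$ at an interior point $x$. There is a smooth $\phi\le w$ near $x$ with $\phi(x)=w(x)$ and $J^2_x\phi\in\inte F$. Then $u(x)+\phi(x)-\phi$ is a test for $u$ at $x$. Since $u(x)>0$, its jet lies in $\widetilde F$, which means that
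$$
\big(x,-u(x),\di\phi(x),\nabla^2\phi(x)\big)\notin\inte F.
$$
As $-u(x)<\phi(x)$, this contradicts $(N)$.

Assume instead that $w$ is only USC and that $F^0$ has the bounded comparison. If $w$ is bounded on $D$, then $w$ and $u-u^*+\theta$ violate the comparison by \eqref{touch}. Under $(K)$, boundedness follows from $w\ge h$. Under $(M)$, we may replace $w$ by $\max\{w,-\theta\}$, which preserves \eqref{touch}, once we know that negative constants are $F$-subharmonic. To see this, suppose that $(x,-c,0,0)\notin F$ for some $c>0$. Let $\chi\ge0$ be a non-zero smooth function supported close to $x$. Since $F$ is closed and satisfies $(N)$, we have $J^2(-\delta\chi)\notin F$ on the support of $\chi$ for small $\delta>0$. Then $\delta\chi\in H(X)$, against $(M)$.
\end{proof}

\section{Smooth potentials}

Under $(S1)$, the next result is essentially Richberg's gluing \cite{Ri}. Under $(S2)$ there is no convexity, and we exploit the large second derivatives that appear when a corner is rounded.

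\begin{proposition}\label{prop_smooth}
Let $F$ satisfy $(S1)$ or $(S2)$, let $\Omega\subset X$ be open, and let $w\in F^\pw(\Omega)$ be negative. For every $\eps>0$ there is $\bar w\in C^\infty(\Omega)$ with $|\bar w-w|<\eps$ and $J^2\bar w\in\inte F$.
\end{proposition}

\begin{proof}
\textbf{Step 1: general position.} Take a locally finite cover of $\Omega$ by balls $B\Subset\Omega$ such that smaller concentric balls still cover, and such that near each $\overline B$ the function $w$ is a finite maximum as in the definition. From each function in this maximum subtract a small non-negative smooth function that vanishes on the smaller ball and is positive on $\partial B$. We obtain a locally finite family $(B_j,\phi_j)$ with
\begin{equation}\label{family}
J^2\phi_j\in\inte F\ \text{ on }\overline{B_j},\qquad w(x)=\max\{\phi_j(x):x\in B_j\},\qquad\phi_j<w\ \text{ on }\partial B_j.
\end{equation}
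Now replace $\phi_j$ by $\phi_j-c_j$, and $w$ by the new maximum. Here $0<c_j<\eps/2$, and $c_j<\min_{\partial B_i}(w-\phi_i)$ for the finitely many $i$ with $\overline{B_i}\cap\overline{B_j}\ne\emptyset$. This preserves \eqref{family} and lowers $w$ by less than $\eps/2$. By Sard's theorem, the $c_j$ can be chosen inductively so that, for $i\ne j$,
\begin{equation}\label{transv}
\di\phi_i\ne\di\phi_j\qquad\text{on }B_i\cap B_j\cap\{\phi_i=\phi_j\}.
\end{equation}

\textbf{Step 2: rounding the corners.} Choose $\chi_j\in C_c^\infty(B_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ near the compact set $\{\phi_j=w\}\subset B_j$. For a positive function $\eta\in C^\infty(\Omega)$, set
$$
w_\eta\doteq\eta\log\sum_j\chi_je^{\phi_j/\eta}\in C^\infty(\Omega).
$$
We claim that for each compact $D\subset\Omega$ there is $\tau_D>0$ such that, for all $x\in D$ and all $\eta$,
$$
\big(\eta+|\di\eta|+|\nabla^2\eta|\big)(x)<\tau_D\quad\Longrightarrow\quad|w_\eta(x)-w(x)|<\eps/2\ \text{ and }\ J^2_xw_\eta\in\inte F.
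$$
The proposition follows from the claim, by taking for $\eta$ a combination of a locally finite partition of unity with sufficiently small positive coefficients.

Suppose that the claim fails along points $x_n\to x$ and functions $\eta=\eta_n$ whose $2$-jets at $x_n$ tend to zero. Let $I$ be the set of $j$ with $x\in B_j$ and $\phi_j(x)=w(x)$. Near $x$ define
$$
\hat w\doteq\eta\log\sum_{j\in I}e^{\phi_j/\eta},\qquad\theta_j\doteq e^{(\phi_j-\hat w)/\eta},\qquad\xi_j\doteq\di\phi_j-(\log\theta_j)\,\di\eta\qquad(j\in I).
$$
Differentiate $\phi_j=\hat w+\eta\log\theta_j$ twice and average with the weights $\theta_j$, whose sum is $1$. This gives
\begin{equation}\label{softmax}
\di\hat w=\sum_j\theta_j\xi_j,\qquad\nabla^2\hat w=\sum_j\theta_j\big(\nabla^2\phi_j-(\log\theta_j)\nabla^2\eta\big)+Q,
\end{equation}
where
$$
Q\doteq\frac1\eta\sum_{i<j}\theta_i\theta_j\,(\xi_i-\xi_j)\otimes(\xi_i-\xi_j)\ge0.
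$$
In particular, the $2$-jet of $\hat w$ at $x_n$ is $O(1/\eta)$. Near $x$ we have $w_\eta=\hat w+\eta\log(1+R)$, with $R\doteq\sum_{j\notin I}\chi_je^{(\phi_j-\hat w)/\eta}$. Each term of $R$ that does not vanish near $x$ has $\phi_j-\hat w\le-\delta$ there, for a fixed $\delta>0$. Hence the $2$-jet of $R$ at $x_n$ is bounded by $e^{-\delta/\eta}$ times a power of $1/\eta$, and tends to zero.

Pass to a subsequence along which $\theta_j(x_n)\to\bar\theta_j$. Since $\theta\log\theta$ is bounded on $(0,1]$ and $0\le\hat w-\max_I\phi_j\le\eta\log|I|$, formula \eqref{softmax} yields
$$
J^2_{x_n}w_\eta=J+\big(0,0,Q(x_n)\big)+o(1),\qquad J\doteq\sum_{j\in I}\bar\theta_jJ^2_x\phi_j.
$$
The $r$-component of $J$ is $w(x)<0$, so $w_\eta(x_n)-w(x_n)\to0$. If $(S1)$ holds, or if some $\bar\theta_j$ equals $1$, then $J\in\inte F$, and $(P)$ gives $J^2_{x_n}w_\eta\in\inte F$ for large $n$.

Otherwise $(S2)$ holds and $\bar\theta_i,\bar\theta_j>0$ for two distinct indices. Then $e_n\doteq(\xi_i-\xi_j)(x_n)$ tends to $e\doteq(\di\phi_i-\di\phi_j)(x)$, which is non-zero by \eqref{transv}. Choose $t$ with $J+(0,0,t\,e\otimes e)\in\inte F$. For large $n$ we have $Q(x_n)\ge t\,e_n\otimes e_n$, so again $J^2_{x_n}w_\eta\in\inte F$. Both cases contradict the choice of the sequence.
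\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_smooth}]
Let $w$ be the potential for $(K,h/2)$ constructed in the proof of Theorem \ref{teo_main}. It is negative and piecewise strict on an open neighborhood $\Omega$ of $X\setminus K$. Apply Proposition \ref{prop_smooth} with $\eps=-\frac14\max h$. Then $\bar w-\eps$ is the required potential.
\end{proof}

\section{Semicontinuous potentials for quasilinear subequations}

In this section $F$ is as in Theorem \ref{teo_quasi}. Put $\varphi(t)\doteq t\Lambda_2(t)$, so that $\varphi>0$ and $\varphi'=\Lambda_1\ge0$. Since $T$ is bounded near $p=0$, condition $(f1)$ implies $(\HH1)$.

\begin{lemma}\label{lem_two}
For each compact $D\subset X$ there are $d_0,c,C>0$ with the following property. Let $u\in H(D)$ and $w\in F(D)$, and suppose that $u(x')+w(y')-\omega(\varrho(x',y'))$ has a finite local maximum at $(x,y)\in(\inte D)^2$, with $\omega$ of class $C^2$. If
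$$
u(x)>0,\qquad0<d\doteq\varrho(x,y)\le d_0,\qquad t\doteq\omega'(d)>0,\qquad\omega''(d)\le3t/d,
$$
then
\begin{equation}\label{two}
f(w(y))-f(-u(x))\le c\,\varphi'(t)\min\{\omega''(d),0\}+C\varphi(t)\,d.
\end{equation}
\end{lemma}

\begin{proof}
Cover $D$ by finitely many open sets on which \eqref{jeteq} holds with uniform bounds. Take $d_0$ so small that $x,y$ lie in one of them and that \eqref{sums} is valid. We claim that, for a constant $c_0>0$ and all $A,B$,
\begin{equation}\label{decomp}
\begin{aligned}
\FF(x,t\nu,A)&=c_0^2\Lambda_1(t)A(\nu,\nu)+\textstyle\sum_iA(V_i,V_i)+\ell_x,\\
\FF(y,-t\nu,B)&=c_0^2\Lambda_1(t)B(\nu,\nu)+\textstyle\sum_iB(V'_i,V'_i)+\ell_y,
\end{aligned}
\end{equation}
where the sums have at most $m$ terms and
$$
|V_i|^2+|V'_i|^2\le C\Lambda_2(t),\qquad|V_i-V'_i|^2\le C\Lambda_2(t)d^2,\qquad|\ell_x+\ell_y|\le C\varphi(t)d.
$$
In case $i)$, take $c_0=1$, $\ell_x=\ell_y=0$ and $V_i=V_i'=\sqrt{\Lambda_2(t)}\,e_i$, for an orthonormal basis $\{e_i\}$ of $\nu^\perp$.

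In case $ii)$, the hypothesis gives $\Lambda_1\le C\Lambda_2$, and shows that each $\Lambda_j$ takes comparable values at comparable arguments. Also $\Lambda_1>0$: otherwise $\Lambda_1\equiv0$, and $\Lambda_2$ would be unbounded near $0$. For $\alpha\in\{\pm\frac12,1\}$, the derivative of $p\mapsto T(p)^\alpha$ is bounded by $C(\Lambda_1^\alpha+\Lambda_2^\alpha)/|p|$. The frame at $y$ differs from the parallel transport of the frame at $x$ by $O(d)$. Hence the matrices $\sigma_z\doteq\mathsf h(z)^tT(t\,\mathsf g(z)\nu)^{1/2}$, $z=x,y$, regarded as maps $\R^m\to T_xX$, satisfy
$$
|\sigma_z|+\frac{|\sigma_x-\sigma_y|}d\le C\Lambda_2(t)^{1/2},\qquad|\sigma_z^{-1}|+\frac{|\sigma_x^{-1}-\sigma_y^{-1}|}d\le C\Lambda_1(t)^{-1/2}.
$$
For the same reason, the terms $\ell_x,\ell_y$ coming from $\mathsf L$ in \eqref{jeteq} obey the stated bound. Set $\zeta_z\doteq c_0\Lambda_1(t)^{1/2}\sigma_z^{-1}\nu$, with $c_0$ so small that $|\zeta_z|\le\frac12$, and $\hat\sigma_z\doteq\sigma_z(I-\zeta_z\otimes\zeta_z)^{1/2}$. Then $|\zeta_x-\zeta_y|\le Cd$, and the coefficient matrix of $\FF$ at $z$ is
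$$
\sigma_z\sigma_z^t=c_0^2\Lambda_1(t)\,\nu\otimes\nu+\hat\sigma_z\hat\sigma_z^t.
$$
So \eqref{decomp} holds with $V_i,V_i'$ the columns of $\hat\sigma_x,\hat\sigma_y$.

Now take $A,B$ from the theorem on sums. By \eqref{signs}, the left side of \eqref{two} is at most the sum of the two lines in \eqref{decomp}. Inequality \eqref{sums} for $(\nu,\nu)$ and $(\nu,-\nu)$ gives $A(\nu,\nu)+B(\nu,\nu)\le4\min\{\omega''(d),0\}+2\eta$. For $(V_i,V_i')$ it gives the bound $C\Lambda_2(t)(td+\eta)$. Add these and let $\eta\to0$.
\end{proof}

The error $\varphi(t)d$ in \eqref{two} need not be small when $t$ is large. Following the strategy of Ishii-Lions \cite{IL}, we first use a concave penalization to bound $t$. Since $\varphi'$ may vanish or oscillate, we obtain the penalization from a Legendre transform instead of prescribing it.

\begin{proof}[Proof of Theorem \ref{teo_quasi}]
By Theorem \ref{teo_main}, it is enough to prove $(\Kw)\Rightarrow(A)$. Suppose that $(\Kw)$ holds and $(A)$ fails, and take $u$ from Lemma \ref{lem_A}. By $(\HH1)$, $u^*$ is not attained. Let $2\eps\doteq-f(-u^*/2)>0$, and apply Lemma \ref{lem_touch} with $\theta\le u^*/2$ so small that $f(-\theta)\ge-\eps$. Put $M_0\doteq\max_D(u+w)$.

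If $x,y\in D$ satisfy $u(x)+w(y)\ge M_0$, then $u(x)>u^*/2$ and $w(y)>-\theta$, so the left side of \eqref{two} is at least $\eps$. By \eqref{touch}, semicontinuity and compactness, we may reduce $d_0$ so that all such pairs with $\varrho(x,y)\le d_0$ lie in $(\inte D)^2$.

\smallskip
\noindent\textbf{Step 1: a Lipschitz bound.} Consider the convex, non-increasing function
$$
M(t)\doteq\max_{D\times D}\big\{u(x)+w(y)-t\varrho(x,y)\big\}\ge M_0.
$$
We claim that $M(t_*)=M_0$ for some $t_*>0$. Otherwise, for $t\ge t_0\doteq\theta/d_0$ every maximizing pair satisfies $0<\varrho(x,y)\le\theta/t\le d_0$. Let $-d(t)$ be the right derivative of $M$. The function $d$ is non-negative and non-increasing, hence differentiable almost everywhere.

Fix a point of differentiability $t>t_0$, a maximizing pair $(x,y)$, and $\mu>-d'(t)$. From $M(t+\tau)\ge M(t)-\tau\varrho(x,y)$ we get $\varrho(x,y)=d(t)$. For small $|\tau|$ and $x',y'\in D$ at distance $s$,
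$$
u(x')+w(y')\le M(t+\tau)+(t+\tau)s\le M(t)+ts+\tau\big(s-d(t)\big)+\frac\mu2\tau^2.
$$
For $(x',y')$ near $(x,y)$ we may choose $\tau=-(s-d(t))/\mu$. Thus Lemma \ref{lem_two} applies with $\omega(s)=ts-(s-d(t))^2/(2\mu)$, and gives
\begin{equation}\label{legendre}
\eps+\frac{c\,\varphi'(t)}\mu\le C\varphi(t)d(t).
\end{equation}
Multiplying by $\mu$ and letting $\mu\downarrow-d'(t)$, we find $(\log\varphi)'\le-C'(d^2)'$ almost everywhere on $(t_0,+\infty)$. As $d^2$ is non-increasing, integration gives $\log\varphi\le\log\varphi(t_0)+C'd(t_0)^2$. So $\varphi$ is bounded. But \eqref{legendre} also gives $\eps\le C\varphi(t)\theta/t$ for almost all $t>t_0$, a contradiction.

\smallskip
\noindent\textbf{Step 2: conclusion.} For large $\alpha$, let $(x,y)$ maximize $u(x)+w(y)-\alpha\varrho(x,y)^4$ on $D\times D$, and let $d=\varrho(x,y)$. By Step 1,
$$
M_0+\alpha d^4\le u(x)+w(y)\le M_0+t_*d.
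$$
Hence $\alpha d^3\le t_*$. In particular $d\to0$ as $\alpha\to+\infty$, and $x,y$ are interior points. If $d=0$, then $u(x)+\alpha\varrho(\cdot,x)^4$ is a test for $u$ at $x$, so $(x,u(x),0,0)\in\widetilde F$, against $(\HH1)$. Thus $d>0$, and Lemma \ref{lem_two} applies with $t=4\alpha d^3\le4t_*$. It gives $\eps\le C\varphi(4t_*)d$, which is false for large $\alpha$.
\end{proof}

\section{Counterexamples}

We prove Theorem \ref{teo_counter}. In each example, $(A)$ fails by Lemma \ref{lem_A}: we exhibit $u\in H(X)$, bounded above, with $u^+$ non-constant.

\subsection{Singular operators}
Let $F$ be the subequation for $\Delta_ku\ge u$, with $1\le k<2$. Since the operator is odd and $\widetilde F$ is closed, $F\subset\widetilde F$. Every jet $(x,r,0,0)$ belongs to $F$, because the operator tends to $+\infty$ along $(p,|p|^{(2-k)/2}I)$ as $p\to0$. Consequently, for a smooth monotone function of one variable it is enough to check the inequality where the derivative is non-zero.

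\smallskip
\noindent\textbf{The case $k=1$.} Take $X=\R^m$. Then $\Delta_1\psi(|x|)=(m-1)\operatorname{sgn}(\psi')/|x|$. A smooth non-decreasing $\psi$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,+\infty)$, violates $(A)$. On the other hand, any smooth non-increasing $\psi$ equal to $-\delta<0$ on $[0,m/\delta]$ gives an element of $F(X)$. These functions provide potentials for every pair.

\smallskip
\noindent\textbf{The case $1<k<2$.} Start from the flat manifold $(\R^{m-1}/\mathbb Z^{m-1})\times(0,+\infty)$, with last coordinate $y$. Fix an integer $N\ge10\sqrt m$. For $n\ge0$, let $Z_n$ be the image of $2^{-n}(N^{-1}\mathbb Z^{m-1}\times\{1\})$, and let $Z=\bigcup Z_n$. We shall modify the metric only in small balls around $Z$, on which $u$ is constant.

\emph{The function $u$.} The operator $\mathscr M(A)\doteq\tr A-(2-k)\lambda_m(A)$ is superadditive, and $\Delta_kv\ge|\nabla v|^{k-2}\mathscr M(\nabla^2v)$. Fix $\alpha\in(0,1)$ with $\alpha+m+k>4$, so that
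$$
\mathscr M(\nabla^2|x|^\alpha)=\alpha(\alpha+m+k-4)|x|^{\alpha-2}>0.
$$
Let $\chi(t)$ be $t^\alpha$ times a cut-off that equals $1$ near $0$ and is supported in $[0,\frac1{2N})$. For small $c>0$, the function
$$
u_0(x)\doteq-\sqrt y+c\sum_{n\ge0}\sum_{z\in Z_n}2^{-n/2}\chi\big(2^n|x-z|\big)
$$
satisfies $\mathscr M(\nabla^2u_0)\ge c_1y^{-3/2}$ off $Z$, with $c_1>0$. By scaling, it suffices to check this for $n=0$.

Since $\alpha<1$, each $z\in Z_n$ is a strict local minimum of $u_0$. Near $z$, replace $u_0$ by $\max\{u_0,u_0(z)+c_22^{-n/2}\}$ with $c_2>0$ small, in the same way at all scales. The resulting function $u_1$ is continuous and satisfies $-\sqrt y\le u_1\le-\sqrt y/2$. It is constant on the ball $B_z$ of radius $r_02^{-n}$ around $z$, for a fixed $r_0\in(0,\frac1{2N})$. Outside these balls $|\nabla u_0|\le Cy^{-1/2}$. Hence there $\Delta_ku_0\ge c_3y^{-(k+1)/2}$ where $\nabla u_0\ne0$, while $J^2u_0\in F$ where $\nabla u_0=0$, because $\mathscr M(\nabla^2u_0)>0$. For small $\eps>0$, it follows that $u\doteq u_1+\eps$ belongs to $H(X)$, whatever the metric is inside the balls $B_z$. Clearly $u\le\eps$, and $u^+$ is not constant.

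\emph{The potentials.} Fix a non-decreasing $\zeta$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,+\infty)$, with $\zeta$ and $\zeta^{k-1}$ smooth. Let $\ell(y)$ be continuous and affine on each $[2^{-n-1},2^{-n}]$, with $\ell(2^{-n})=-n$. For $y\ge1$, let $\ell'(y)$ be a small negative multiple of $\zeta(y-2)$, so that $\Delta_k\ell\ge-1$ there. Consider the $k$-harmonic profile
$$
\Gamma(t)\doteq C(t^{-\mu}-10^\mu),\qquad\mu\doteq\frac{m-k}{k-1},
$$
with $C$ so large that $\Gamma(\frac15)<-1$ and $\Gamma(\frac1{20})>1$. Let $d_n\doteq2^n\dist(\cdot,Z_n)$. The sets $\{d_n\le\frac15\}$ are disjoint, and $|\ell+n|<1$ on the $n$-th one. Set $w\doteq\max\{\ell,-n+\Gamma(d_n)\}$ on this set, and $w\doteq\ell$ elsewhere.

We have $w=\ell$ near $\{d_n=\frac15\}$. Also $w>\ell$ on $\{y=2^{-n}\}$, where $d_n<\frac1{10}$, so the corners of $\ell$ are covered. Thus, off $Z$, the function $w$ is locally a finite maximum of smooth functions with $\Delta_k\ge-1$.

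In a ball $B_z$, of radius $R$, the function $w$ is radial, with $w'(s)=-(\Phi_z/s^{m-1})^{1/(k-1)}$ for some $\Phi_z>0$. Replace the metric of $B_z$ by $\di s^2+\sigma(s)^2\di\theta^2$, where $\sigma(s)\ge s$ with equality near $0$ and $R$. Keeping $w(R)$ fixed, redefine $w$ by
$$
w'(s)=-\zeta(s/R)\big(\Phi_z/\sigma^{m-1}\big)^{1/(k-1)},\qquad\text{so that}\qquad\Delta_kw=-\frac{\Phi_z\,(\zeta^{k-1})'(s/R)}{R\,\sigma^{m-1}}.
$$
Then $\Delta_kw\ge-1$, provided that $\sigma$ is large on $[R/4,R/2]$. The oscillation of $w$ on $B_z$ is at most $\Gamma(r_0/4)-\Gamma(r_0)$, independently of $z$. So $w$ is continuous on the new manifold $X$ and tends to $-\infty$ at infinity.

Finally, let $(K,h)$ be a pair and $\delta\doteq-\frac12\max h$. Choose a smooth, increasing, convex $\psi\le-\delta$ on $(-\infty,\max w]$ with $(\psi')^{k-1}<\delta$, which tends to $-\infty$ so slowly that $\psi(w)\ge h$. Each smooth piece of $\psi(w)$ satisfies $\Delta_k>-\delta$ where its gradient is non-zero, and has zero Hessian elsewhere. Hence $\psi(w)$ is a potential for $(K,h)$. This proves $i)$.

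\subsection{An example with smooth coefficients}
Here the slope of a subsolution will be allowed to blow up along a sequence of spheres, across which the potentials can then jump.

\smallskip
\noindent\textbf{Step 1: the subequation.} Let $P(\tau)\doteq\tau-\sin\tau$ and
$$
E\doteq\big\{P(\tau)\ :\ \tau\ge0,\ 3P'(\tau)<e^{-2\tau}\big\}.
$$
This open subset of $[0,+\infty)$ contains the points $2\pi i$, $i\ge0$, and omits the points $t_i\doteq(2i+1)\pi$. We can therefore choose a smooth non-decreasing $\varphi$ with $\varphi(t)=t$ near $0$, $\varphi'=0$ outside $E$, and $\varphi(t_i)=e^{t_i}$. Then $\varphi(t)$ is comparable to $e^t$ for $t\ge\pi$. Set $a(t)\doteq\varphi(t)/t$.

Let $X$ be the open unit ball, $s\doteq|x|$, $s_n\doteq1-2^{-n}$ and $y_n\doteq2^{-n-4}$. The intervals $[s_n-2y_n,s_n+y_n]$ are disjoint. We consider $n\ge n_0$, with $n_0$ large, and constants will not depend on $n$. The smooth function
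$$
\beta(s)\doteq(1-s)^2\sin^2\big(\pi\log_2(1-s)\big)
$$
is comparable on $[\frac12,1)$ to the squared distance from $\{s_1,s_2,\dots\}$. Choose smooth non-decreasing functions $q_n$ on $[0,s_n)$ with
$$
q_n=0\ \text{ on }[0,s_n-2y_n],\qquad q_n(s_n-y)=P\big(\log(1/y)\big)\ \text{ for }0<y\le y_n.
$$
Next choose $b\in C^\infty((0,1))$ such that
$$
b=s_n-s\ \text{ on }[s_n,s_n+y_n],\qquad b\ge s_n-s\ \text{ on }[s_n-2y_n,s_n],
$$
and so large on $[s_n-2y_n,s_n-y_n]$ that $\varphi'(q_n)(q_n'-bq_n)\le y_n$ there. This is possible because $q_n'=0$ wherever $q_n=0$. Define $\FF$ by \eqref{jeteq}, with $\mathsf g=\mathsf h=I$ and with $\mathsf L$ smooth on $X$ and given for $s\ge\frac12$ by
$$
\mathsf L_x(p)=\langle p,\di s\rangle\Big[-b\,\di s^2+\Big(\frac\beta{m-1}-\frac1s\Big)\big(\metric-\di s^2\big)\Big].
$$
The operator $\FF$ is continuous and odd, so $F=\{\FF\ge r\}=\widetilde F$. On a radial function with derivative $\pm q$, where $q\ge0$, it takes for $s\ge\frac12$ the value $\pm\mathcal R[q]$, with
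$$
\mathcal R[q]\doteq\varphi'(q)(q'-bq)+\beta\varphi(q).
$$

\noindent\textbf{Step 2: $(K)$ holds.} Let $s=s_n-y$ with $0<y\le y_n$. If $\varphi'(q_n)\ne0$, the definition of $E$ gives $q_n'\le y\le bq_n$. Moreover $\beta\varphi(q_n)\le Cy_n$ on all of $[s_n-2y_n,s_n)$. Hence $\mathcal R[q_n]\le Cy_n$. Define
$$
z_n(x)\doteq-\int_0^{|x|}q_n\quad\text{if }|x|\le s_n,\qquad z_n(x)\doteq-1\quad\text{if }|x|>s_n.
$$
Since $\int q_n<1$, the function $z_n$ is USC. It has no tests on $\{s=s_n\}$, because $q_n\to+\infty$ there. So $z_n$ is a viscosity solution of $\FF\ge-Cy_n$.

Given a pair $(K,h)$, let $\delta\doteq-\max h$. Choose $n_1<n_2<\cdots$ such that $Cy_{n_1}\le\delta$ and $h\le-\delta-j$ on $\{s\ge s_{n_j}-2y_{n_j}\}$. Set $w\doteq-\delta+\sum_{j\ge1}z_{n_j}$. The sum is locally finite, and near each point at most one summand is non-constant. Therefore $w$ solves $\FF\ge-\delta\ge w$. Also $w\ge h$ and $w\to-\infty$, so $w$ is a potential.

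\smallskip
\noindent\textbf{Step 3: $(A)$ fails.} Define $q$ on $(s_n,s_{n+1})$ as follows.
\begin{itemize}
\item[-] For $s=s_n+y$ with $0<y<y_n$, let $q\doteq P(3\log(1/y))$. Where $\varphi'(q)\ne0$ we have $q'-bq\ge-y^5+yq\ge0$. Hence $\mathcal R[q]\ge\beta\varphi(q)\ge c/y\ge1$.
\item[-] For $s=s_{n+1}-y$ with $0<y\le7y_n$, let $q$ be the least $t_i\ge3\log(8/y)+2$. Away from the jumps, $\mathcal R[q]=\beta\varphi(q)\ge c/y\ge1$.
\end{itemize}
All jumps of $q$ inside $(s_n,s_{n+1})$ are upward, and $\int_{s_n}^{s_{n+1}}q\le Cn2^{-n}$. Extend $q$ by zero to $[0,s_{n_0}]$, and let $u(x)\doteq\int_0^{|x|}q$. For large $n_0$, the function $u$ is continuous, non-constant and has values in $[0,1]$. It has no tests at the upward jumps of $q$, nor on the spheres $\{s=s_n\}$, $n\ge n_0$, where its outward slope is infinite. At all other points either $u$ vanishes identically nearby, or it is smooth with $\FF\ge1\ge u$. Thus $u\in\widetilde F(X)$, and the proof of Theorem \ref{teo_counter} is complete.\qed

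\section{Omori-Yau principles and martingale completeness}

Each $\GG$ in \eqref{defG} is convex, positively $1$-homogeneous, orthogonally invariant and non-decreasing in $A$. It also satisfies $\GG(p,A+sI)\le\GG(p,A)+ms$ for $s\ge0$. The set $\{\GG\ge1\}$ is in general not convex, so its subsolutions cannot be regularized by convolution. We use Propositions \ref{prop_perron} and \ref{prop_smooth} instead. Obstacle problems were combined with Richberg's gluing in \cite{HLP}, for plurisubharmonic functions.

\begin{proposition}\label{prop_approx}
Let $\Omega\subset X$ be open, and let $u\in C(\Omega)$ be a bounded viscosity solution of $\GG[u]\ge1$. For every $\eps>0$ there is $\bar u\in C^\infty(\Omega)$ with $|\bar u-u|<\eps$ and $\GG[\bar u]>\frac12$.
\end{proposition}

\begin{proof}
The subequation $G\doteq\{\GG\ge\frac12\}$ has interior $\{\GG>\frac12\}$ and satisfies $(S2)$.

\smallskip
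\noindent\textbf{Step 1: approximation on compact sets.} Let $g\in C(\Omega)$ be a viscosity solution of $\GG[g]\ge\frac34$, and let $D\subset\Omega$ be compact. Let $W$ be the envelope of $\PP(g,\Omega\setminus D)$ for the subequation $G$ on $\Omega$. We claim that $W=g$.

If not, the USC function $g-W$, which vanishes outside $D$, has a positive maximum $M_0$. Maximize $g(x)-W(y)-\frac\alpha2\varrho(x,y)^2$ over $x,y$ in a compact neighborhood of $D$. By \cite[Lemma 3.1]{CIL}, as $\alpha\to+\infty$ we have $\alpha\varrho(x,y)^2\to0$ at the maximum points, and these accumulate on the diagonal of $D$. Since $g(x)-W(y)\ge M_0$ and $g$ is continuous, $W(y)<g(y)$ for large $\alpha$. The theorem on sums and $3)$ of Proposition \ref{prop_perron} give $p,A,B$ with
$$
\GG(p,A)\ge\tfrac34,\qquad\GG(p,-B)\le\tfrac12,\qquad A+B\le2\big(\kappa\alpha\varrho(x,y)^2+\eta\big)I.
$$
The last inequality is \eqref{sums} with $V=V'$, and is immediate if $x=y$. These are incompatible for large $\alpha$ and small $\eta$, which proves the claim. By $2)$ of Proposition \ref{prop_perron}, for each $\delta\in(0,1)$ there is then $v\in C(\Omega)\cap G^\pw(D)$ with $g-\delta<v<g$ on $D$.

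\smallskip
\noindent\textbf{Step 2: gluing.} Take a locally finite family of balls $B_j\Subset\Omega$ and functions $\chi_j\in C_c^\infty(B_j)$ with values in $[0,1]$, such that the sets $\{\chi_j=1\}$ cover $\Omega$. For small $\delta_j\in(0,\eps/4)$, the function $g_j\doteq u+2\delta_j\chi_j$ solves $\GG[g_j]\ge\frac34$. Let $v_j$ be given by Step 1 for $g_j$, $\overline{B_j}$ and $\delta_j$. Then $v_j<u$ on $\partial B_j$ and $v_j>u$ on $\{\chi_j=1\}$. Hence
$$
v(x)\doteq\max\{v_j(x):x\in B_j\}
$$
belongs to $G^\pw(\Omega)$ and satisfies $u<v<u+\eps/2$. As $G$ does not depend on $r$, we conclude by applying Proposition \ref{prop_smooth} to $v$ minus a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_OY}]
Let $F\doteq\{\GG(-p,-A)\le1\}$. Then $\inte F=\{\GG(-p,-A)<1\}$, so $F$ satisfies $(S1)$ and $\widetilde F=\{\GG\ge1\}$. The implication $(2)\Rightarrow(1)$ is trivial.

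\smallskip
\noindent$(4)\Rightarrow(3)$. Suppose that $u\in H(X)$ is bounded above and positive somewhere. For small $\delta\in(0,1)$, the function $u-\delta\gamma$ attains a positive maximum, and there $\delta\,\GG[\gamma]\ge1$. This is impossible, so $(A)$ holds by Lemma \ref{lem_A}.

\smallskip
\noindent$(3)\Rightarrow(2)$. If the principle fails for $u$, there is $\eps>0$ with $\GG[u]\ge\eps$ on $\{u>\sup u-\eps\}$. Then $(u-\sup u+\eps)/\eps\in H(X)$. By Lemma \ref{lem_A}, $u$ is constant, which contradicts $\GG[u]\ge\eps$.

\smallskip
\noindent$(1)\Rightarrow(4)$. Let $W$ be the envelope of $\PP(0,\emptyset)$ for $F$. If $W\equiv0$, Lemma \ref{lem_stack} and Proposition \ref{prop_smooth} give $\bar w\in C^\infty(X)$ with $\bar w<1$, $\bar w\to-\infty$ and $\GG[-\bar w]<1$. Then $\gamma=1-\bar w$ satisfies (4).

Suppose that $W\not\equiv0$. We first check that $W$ is continuous. Each $v\in\PP(0,\emptyset)$ is touched from below, at every point, by a smooth function with jet in $\inte F$; where $v=-1$ we use the constant $-1$. If $\GG$ contains the term $|p|$, it follows that $v$ is $1$-Lipschitz. If $\GG=\lambda_m$, it follows that $v(c(s))+s^2/2$ is convex along every unit speed geodesic $c$. Both properties pass to the supremum. Since $W$ is bounded, it is locally Lipschitz in either case.

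Set $u\doteq-W$, $u^*\doteq\sup u>0$ and $\Omega\doteq\{u>0\}$. By Proposition \ref{prop_perron}, $\GG[u]\ge1$ on the open set $\Omega$ in the viscosity sense. Take $\bar u$ from Proposition \ref{prop_approx} with $\eps=u^*/8$. Let $\psi$ be smooth and non-decreasing, with $\psi(t)=0$ for $t\le u^*/4$ and $\psi(t)=t$ for $t\ge u^*/2$. Then $\psi(\bar u)$ vanishes where $u<u^*/8$, so it extends by zero to a bounded smooth function on $X$. Its supremum is at least $7u^*/8$, and $\GG[\psi(\bar u)]>\frac12$ wherever $\psi(\bar u)>u^*/2$. This contradicts (1).
\end{proof}

Recall from \cite[Ch.~V]{Em} that $X$ is \emph{martingale complete} if, almost surely, a continuous $X$-valued martingale cannot leave every compact set while its Riemannian quadratic variation stays bounded. By \cite[Prop.~5.37]{Em}, this holds if $X$ carries a positive, proper $C^2$ function with bounded gradient and with Hessian bounded above.

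\begin{proof}[Proof of Corollary \ref{cor_mart}]
The strong Hessian principle obviously implies the weak one. Assume the weak one. By Theorem \ref{teo_OY}, there is a positive, proper, smooth $\gamma$ with $\nabla^2\gamma\le\metric$. As in \cite[Sec.~9]{MP}, taking a logarithm produces a gradient bound. Indeed, along the unit speed geodesic $c$ leaving $x$ in the direction of $-\nabla\gamma(x)\neq0$,
$$
0<\gamma(c(s))\le\gamma(x)-|\nabla\gamma(x)|s+s^2/2.
$$
Since $\gamma$ is proper, $c$ is defined for all $s\ge0$, and we get $|\nabla\gamma|^2\le2\gamma$. Thus $\log(1+\gamma)$ is proper, has gradient of norm at most $1$ and has Hessian at most $\metric$. This gives geodesic completeness, the strong Hessian principle by Theorem \ref{teo_OY}, and martingale completeness by Emery's criterion.

Conversely, suppose that the weak Hessian principle fails. By Theorem \ref{teo_OY}, there are $u\in C^\infty(X)$ with $u^*\doteq\sup u<+\infty$ and $\eps>0$ such that $\lambda_m(\nabla^2u)>\eps$ on $\{u\ge u^*-\eps\}$. A partition of unity gives a smooth, positive definite tensor $S$ on $X$ with $\tr S=1$, such that $\tr(S\nabla^2u)>\eps$ on this set. Let $Y_t$ be the diffusion with generator $\frac12\tr(S\nabla^2\,\cdot\,)$, started at a point $x_0$ with $u(x_0)>u^*-\eps$. Up to its lifetime, $Y$ is a martingale with Riemannian quadratic variation $t$.

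If $X$ were martingale complete, the lifetime would be infinite. Let $\tau$ be the first time at which $u(Y_t)=u^*-\eps$. The process $u(Y_{t\wedge\tau})$ is bounded, and It\^o's formula gives
$$
u^*\ge\mathbb E\big[u(Y_{t\wedge\tau})\big]\ge u(x_0)+\frac\eps2\,\mathbb E[t\wedge\tau].
$$
Hence $\tau<+\infty$ almost surely. Letting $t\to+\infty$, we obtain $u^*-\eps\ge u(x_0)$, a contradiction.
\end{proof}

\end{document}
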